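\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\MS}{\ensuremath{\overline{\rm MS}}}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\Ord}{{\cal O}}

\begin{document}
\title{Electroweak Parameters and the Definition of the Top-Quark Mass beyond Four Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The QCD corrections to the top--bottom contribution to $\Delta r$ are known
through four loops. We derive their terms with the highest power of the number
of light flavours to all orders in $\alpha_s$, through $\Ord(G_FM_Z^2)$, and do
the same for the singlet part of $\Delta\rho$. In full QCD, we determine all
five-loop logarithms of $M_Z/m_t$ at $\Ord(G_FM_Z^2)$, and find that one
published four-loop coefficient disagrees with unitarity. The five-loop shift of
$M_W$ is $-1.09$~MeV in the on-shell scheme and $-0.02$~MeV in the \MS\ scheme,
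up to one unknown constant common to both. The all-order results suggest that
this constant contributes no more than about $0.2$~MeV.

\medskip\noindent
PACS numbers: 12.15.Lk, 12.38.Bx, 12.38.Cy, 14.65.Ha
\end{abstract}

\section{Introduction}

The prediction of the $W$-boson mass from the muon lifetime involves the
radiative correction $\Delta r$ \cite{sir}. Its dependence on the top-quark mass
is dominated by the shift $\Delta\rho$ of the $\rho$ parameter \cite{vel}. Both
quantities receive sizeable QCD corrections, and their truncated series depend
on how the top-quark mass is defined. Kniehl \cite{kni} compared the on-shell
(OS) and \MS\ definitions using the two-loop \cite{two} and three-loop
\cite{avd,cks} results. He inferred that unknown QCD orders cause an error of
about 4~MeV in $M_W$.

Since then, $\Delta\rho$ has been computed at four loops \cite{ss,four}, and the
three-loop terms of $\Delta r$ have been recalculated \cite{prv}. Very recently,
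Maier and Marquard \cite{mm} obtained the four-loop terms of $\Delta r$ beyond
$\Delta\rho$. They compare them with the projected statistical and systematic
errors of $M_W$ at the FCC-ee, about 0.2~MeV each. From the trend of the OS
series, they expect the leading five-loop term to amount to several hundred keV.
It is therefore useful to find out how much of the five-loop correction can be
determined now.

In this paper, we obtain four results beyond four loops. Let $n_l$ be the number
of massless flavours.
\begin{enumerate}
\item We find the terms of order $\alpha_s^kn_l^{k-1}$ in $\Delta r$ through
$\Ord(G_FM_Z^2)$, for every $k$, from a closed generating function.
\item We find the terms of order $\alpha_s^kn_l^{k-2}$ in the singlet
(double-triangle) part of $\Delta\rho$, for every $k$. This part dominates the
\MS\ coefficients of $\Delta\rho$ at three and four loops.
\item We find all logarithms of $M_Z/m_t$ at $\Ord(\alpha_s^4G_FM_Z^2)$ in full
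QCD.
\item We express the five-loop OS shift of $M_W$ as a known number plus the
contribution of an unknown \MS\ constant.
\end{enumerate}
This is not a complete five-loop calculation. We use the first two results to
estimate the size of the missing constant, and that last step is heuristic.

Several related results are known. Gambino and Sirlin \cite{gs} evaluated the
bubble-chain contributions to the non-singlet part of $\Delta\rho$ numerically
and showed that the leading infrared renormalon is absent when the \MS\ mass is
used. Our formula for that part is a closed form of the same class of terms.
Bubble chains have also been summed for the massless correlator \cite{adl}, for
the heavy-quark vector correlator at small momentum \cite{gro}, for the
ultraviolet-finite moments of the other flavour-diagonal correlators \cite{bmr},
and for heavy--light currents in the static limit \cite{hqet}. For $\Delta r$,
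one needs in addition the slopes at zero momentum of the axial-vector and
heavy--light correlators. To our knowledge, all-order results for these slopes
and for the singlet part have not been given before. The third and fourth
results follow by standard methods from the calculations of
Refs.~\cite{bckr,mass}.

Section~2 contains the analytic results and their comparison with the
literature. Section~3 turns them into shifts of $M_W$ in the two schemes, and
Section~4 states the remaining uncertainty. The two-loop calculation behind the
first result is written out in the Appendix.

\section{Formalism}

We write $c_w^2=1-s_w^2=M_W^2/M_Z^2$. The top-quark pole mass is $M$, its \MS\
mass is $m=m_t(m_t)$, and all other quarks are massless. We put
$a=\alpha_s^{(6)}(m)/\pi$, $l_Z=\ln(M_Z^2/m^2)$, $N_c=3$, and $C_F=4/3$. As in
Refs.~\cite{cks,mm}, we remove the running of $\alpha$ and consider the
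top--bottom contribution to
\begin{equation}
\Delta\bar r={\rm Re}\left[\frac{c_w^2}{s_w^2}
\left(\frac{\Pi_{WW}(M_W^2)}{M_W^2}-\frac{\Pi_{ZZ}(M_Z^2)}{M_Z^2}\right)
+\frac{\Pi_{\gamma\gamma}(M_Z^2)}{M_Z^2}
+\frac{\Pi_{WW}(0)-\Pi_{WW}(M_W^2)}{M_W^2}\right].
\label{def}
\end{equation}
With $x_t=G_Fm^2/(8\pi^2\sqrt2)$, its large-mass expansion reads
\begin{equation}
\Delta\bar r=-3x_t\frac{c_w^2}{s_w^2}\,\delta,\qquad
\delta=\delta_\rho+\frac{M_Z^2}{m^2}\delta_Z+\frac{M_Z^4}{m^4}\delta_{ZZ}+\dots,
\label{exp}
\end{equation}
where $\Delta\rho=3x_t\delta_\rho$. We separate non-singlet and singlet parts,
$\delta_\rho=\delta_\rho^{NS}+\delta_\rho^S$, and write
$\delta_Z=\delta_Z^{(0)}+s_w^2\delta_Z^{(1)}$. The same functions give the
correction to the effective weak mixing angle \cite{cks},
\begin{equation}
{\rm Re}\,\Delta\kappa=3x_t\frac{c_w^2}{s_w^2}\left[\delta_\rho
+\frac{M_Z^2}{m^2}\left(\delta_Z^{(0)}+\frac{s_w^2}{2}\delta_Z^{(1)}\right)
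+\dots\right].
\end{equation}

Let $N_cP(s;m_1,m_2)/(4\pi^2)$ be the transverse non-singlet vector correlator,
normalized as in Ref.~\cite{kni}. The axial-vector one follows from
$m_2\to-m_2$. We denote by $P'_V$, $P'_A$, and $P'_W$ the slopes at $s=0$ for
the masses $(m,m)$, $(m,-m)$, and $(m,0)$, and set
$P'_b={\rm Re}\,P(M_Z^2;0,0)/M_Z^2$. Inserting the quark charges and the vector
couplings $1-8s_w^2/3$ and $-1+4s_w^2/3$ in Eq.~(\ref{def}), we obtain
\begin{align}
m^2\delta_\rho^{NS}&=P(0;m,-m)-4P(0;m,0),\label{rho}\\
\delta_Z^{NS}&=P'_V+P'_A+2P'_b-4P'_W
+\frac83s_w^2\left(3P'_W-2P'_V-P'_b\right).\label{dz}
\end{align}
At one loop, omitting a common pole that cancels in Eq.~(\ref{dz}),
\begin{equation}
P'_V=-\frac13\ln\frac{m^2}{\mu^2},\quad P'_A=P'_V-\frac13,\quad
P'_W=P'_V+\frac19,\quad P'_b=P'_V+\frac59-\frac{l_Z}{3},
\label{one}
\end{equation}
and $\delta_\rho=1$.

We first treat the terms $a^kn_l^{k-1}$. They arise from the two-loop diagrams
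with $k-1$ massless quark loops inserted in the gluon line \cite{ren}. The
renormalized insertions replace $a$ by
\begin{equation}
a_{\rm eff}(\tau)=\frac{a}{1-\frac{n_l}{6}a\left(\ln\tau-\frac53\right)}
=\sum_{j\ge0}a^{j+1}\left(-\frac{n_l}{6}\right)^j
\frac{d^j}{du^j}\,e^{5u/3}\tau^{-u}\Big|_{u=0},
\label{eff}
\end{equation}
where $m^2\tau$ is the Euclidean virtuality of the gluon. We say that
${\cal B}(u)$ generates a quantity if the terms in question are
\begin{equation}
\sum_{j\ge0}a^{j+1}\left(-\frac{n_l}{6}\right)^j{\cal B}^{(j)}(0).
\label{gen}
\end{equation}

We thus need the two-loop diagrams with an extra factor $\tau^{-u}$. Without
mass counterterms, let their contributions to $\delta_\rho^{NS}$ and $P'_i$ be
$(aC_F/4)B_\rho(u)$ and $(aC_F/4)B_i(u)$. In terms of
\begin{equation}
H=\Gamma(1-u)\Gamma(1+u),\qquad K=\frac{\Gamma(1-u)\Gamma^3(1+u)}{\Gamma(1+2u)},
\end{equation}
the calculation in the Appendix gives
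\begin{align}
B_\rho&=\frac{12\left[(u^4-5u^3+5u^2-3u-2)K+2H\right]}{u^2(u-1)(u-2)(u-3)},
\nonumber\\
B_V&=-\frac{(1-u^2)K}{u(1+2u)},\qquad
B_A=-\frac{(1-u)(9+26u+5u^2)K}{9u(1+2u)},\nonumber\\
B_W&=\frac{2\left[2f_K(u)K+f_H(u)H\right]}{3u^2(u-1)(u-2)(u-3)(u-4)},
\label{main}
\end{align}
with
\begin{equation}
f_K=3u^4-26u^3+35u^2+12u+8,\qquad f_H=u^4-14u^3+57u^2-60u-16.
\end{equation}
The massless result of Ref.~\cite{adl}, continued to $s=M_Z^2$, is
\begin{equation}
B_b=\frac{32\cos(\pi u)\,e^{-ul_Z}}{3u(2-u)}
\sum_{n\ge2}\frac{(-1)^nn}{[n^2-(1-u)^2]^2}.
\end{equation}

For the mass renormalization, we use the known result \cite{bb} that $M/m-1$ is
generated by $(e^{5u/3}\sigma+G)/3$, where
\begin{gather}
\sigma=\frac{6(1-u)\Gamma(u)\Gamma(1-2u)}{\Gamma(3-u)},\qquad
G=\frac1u\sum_{n\ge0}\frac{g_n}{n!}u^n,\nonumber\\
\sum_{n\ge0}g_nu^n=-\frac{2(3+2u)^2(1+2u)}{3(1+u)^2(2+u)K}.
\end{gather}
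Here $\sigma$ is the on-shell self-energy with the modified gluon line, and $G$
collects the \MS\ subtractions. By Eq.~(\ref{one}), the OS counterterm adds
$-2\sigma$ to $B_\rho$ and $2\sigma/3$ to each of $B_{V,A,W}$. Near $u=0$,
\begin{equation}
\sigma\sim3/u,\qquad B_\rho\sim6/u,\qquad B_{V,A,W}\sim-1/u,\qquad B_b\sim1/u.
\end{equation}
The poles therefore cancel in the combinations (\ref{rho}) and (\ref{dz}). This
means that the integral over the gluon momentum converges in the OS scheme, so
that Eq.~(\ref{eff}) applies without further subtractions. Re-expressing $M$ by
$m$ then replaces $-e^{5u/3}\sigma$ by $G$; all other effects of this
substitution carry fewer powers of $n_l$. Hence $\delta_\rho$ and $\delta_Z$ are
generated by
\begin{align}
3{\cal B}_\rho&=e^{5u/3}B_\rho+2G,\nonumber\\
3{\cal B}_Z&=e^{5u/3}\left[B_V+B_A+2B_b-4B_W
+\frac83s_w^2(3B_W-2B_V-B_b)\right]+\left(\frac43-\frac{16}{9}s_w^2\right)G.
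\label{borel}
\end{align}

The functions (\ref{borel}) are holomorphic for $-1<{\rm Re}\,u<2$. Since $uG$
is entire and $K$ vanishes at $u=-1/2$, only $B_\rho$ and $B_W$ at $u=1$ need to
be examined. There, $H$ has a simple pole and
$K/H=[1-(u-1)]/2+\Ord((u-1)^2)$. The polynomial in $B_\rho$ and its derivative
both equal $-4$ at $u=1$, while $(f_K,f_K',f_H,f_H')=(32,16,-32,16)$. Each
square bracket in Eq.~(\ref{main}) is thus $H$ times a function with a double
zero, which removes the singularity. In the \MS\ scheme, the non-singlet chains
therefore have no infrared ambiguity of lower order than $\Lambda_{\rm QCD}^4$.
In the OS scheme, $\sigma$ introduces a pole at $u=1/2$.

We now turn to $\delta_\rho^S$. Its highest power of $n_l$ comes from the
three-loop double-triangle diagram \cite{ans} with chains in both gluon lines.
Let $T_{\mu\alpha\beta}(q,k)$ be the one-loop amplitude for the current
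$\bar t\gamma_\mu\gamma_5t-\bar b\gamma_\mu\gamma_5b$, with momentum $q$, to
produce gluons with momenta $k$ and $q-k$. The anomaly cancels, so
$q_\mu T_{\mu\alpha\beta}$ is $2m$ times the pseudoscalar top triangle. This is
proportional to $m^2\varepsilon_{\mu\alpha\beta\nu}q_\mu k_\nu$ times the scalar
triangle integral. For $k^2\ne0$, $T$ is continuous at $q=0$. Comparing the
terms linear in $q$, we find
\begin{equation}
T_{\mu\alpha\beta}(0,k)\propto\varepsilon_{\mu\alpha\beta\nu}k_\nu h(\tau),
\qquad
h(\tau)=\int_0^1\frac{dx}{1+x(1-x)\tau}=\frac{\theta}{\sinh\theta},
\end{equation}
where $\tau=4\sinh^2(\theta/2)$. Joining two such amplitudes by two gluon
propagators gives an integral proportional to
$\int d^4k\,h^2/k^2\propto\int d\tau\,h^2=7\zeta(3)$. The three-loop value
$\delta_\rho^S=-\frac72\zeta(3)a^2$ \cite{ans} fixes the normalization. The
integral converges with any power of $\ln\tau$ inserted, so Eq.~(\ref{eff})
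applies to each gluon. The leading terms in $n_l$ are therefore
\begin{equation}
\delta_\rho^S=-\frac12\int_0^\infty d\tau\,h^2a_{\rm eff}^2
=-\frac12\sum_{j\ge0}(j+1)\,a^{j+2}\left(\frac{n_l}{6}\right)^jS_j,
\label{sing}
\end{equation}
where, with $y=e^{-\theta}$,
\begin{equation}
S_j=4\int_0^1\frac{dy\,\ln^2y}{1-y^2}
\left[\ln\frac{(1-y)^2}{y}-\frac53\right]^j.
\end{equation}
In particular, $S_0=7\zeta(3)$, $S_2\approx45.38$, and
\begin{equation}
S_1=\frac{49}{2}\zeta(4)-\frac{35}{3}\zeta(3)+4\zeta(2)\ln^22-\frac23\ln^42
-16\,{\rm Li}_4\!\left(\tfrac12\right)\approx7.22062.
\end{equation}
Because $h(0)=1$, Eq.~(\ref{sing}) does have a renormalon at $u=1$, of relative
order $\Lambda_{\rm QCD}^2/m^2$. It is due to the neglect of $m_b$. For
$m_b\ne0$, $h$ is replaced by $h(k^2/m^2)-h(k^2/m_b^2)$, which vanishes at
$k=0$.

\begin{table}[ht]
\caption{\MS\ coefficients at $l_Z=0$ from Eqs.~(\ref{borel}) and (\ref{sing}).
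The entries multiply $a^kn_l^{k-1}$, except those of $\delta_\rho^S$, which
multiply $a^kn_l^{k-2}$. The last row is the five-loop one.}
\label{tab:nl}
\medskip\centering
\begin{tabular}{|c|r|r|r|r|}\hline\hline
\rule{0mm}{5mm}$k$&$\delta_\rho^{NS}$&$\delta_\rho^S$&$\delta_Z^{(0)}$&$\delta_Z^{(1)}$\\\hline
1&$-0.19325$&---&$0.21374$&$-2.26816$\\
2&$-0.29652$&$-4.2072$&$0.10681$&$-0.33133$\\
3&$0.15604$&$-1.2034$&$-0.05410$&$-0.11137$\\
4&$0.04004$&$-1.8908$&$0.02563$&$-0.11387$\\\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:nl} lists the first coefficients. They pass the following checks
against independent calculations.
\begin{itemize}
\item The row $k=1$ and the $k=2$ entries of $\delta_Z$ agree with
Ref.~\cite{cks}.
\item The $k=3$ entry of $\delta_\rho^{NS}$ agrees with the value
$0.4681\,C_FT_F^2$ of Ref.~\cite{four}, where $T_F=1/2$.
\item $S_1$ reproduces the analytic $n_l$ term in Eq.~(20) of Ref.~\cite{ss}.
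\item For the $a^3n_l^2$ coefficient of the finite difference $4(P'_W-P'_V)$,
Eq.~(\ref{main}) gives $-0.1356$. The four-loop results of
Refs.~\cite{mmhl,vec} give $-0.330\,C_FT_F^2-0.0257\approx-0.136$.
\end{itemize}

We next determine the logarithms in $\delta_Z$ in full QCD, with $n_l=5$. They
come from massless cuts, which the charged top--bottom correlator does not have.
At leading power, the absorptive parts of the neutral vector and axial-vector
correlators, normalized to the one-loop bottom contribution, are
$r_V=r_{NS}+r_S^V$ and $r_A=r_{NS}+r_S^A$. With $a_Z=\alpha_s^{(5)}(M_Z)/\pi$
and $L_Z=\ln(M_Z^2/M^2)$, Ref.~\cite{bckr} gives
\begin{align}
r_{NS}&=1+a_Z+1.4092\,a_Z^2-12.7671\,a_Z^3-79.9806\,a_Z^4,\nonumber\\
r_S^V&=-0.4132\,a_Z^3-4.9841\,a_Z^4,\nonumber\\
r_S^A&=(-3.0833+L_Z)a_Z^2+(-15.9877+3.7222L_Z+1.9167L_Z^2)a_Z^3\nonumber\\
&\quad+(49.0309-17.6637L_Z+14.6597L_Z^2+3.6736L_Z^3)a_Z^4.
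\end{align}
We evolve $a_Z$ to the scale $m$ with the five-flavour coefficients
$(\beta_0,\beta_1,\beta_2)=(23/12,29/12,9769/3456)$. We then use the decoupling
relation \cite{dec} and the four-loop mass relation \cite{mass},
\begin{align}
\alpha_s^{(5)}(m)/\pi&=a+\tfrac{11}{72}a^3+0.5488\,a^4,\nonumber\\
M/m&=1+\tfrac43a+8.23656\,a^2+73.637\,a^3+(839.1\pm1.7)\,a^4.
\label{pole}
\end{align}
This leads to
\begin{align}
r_{NS}&=1+a+(1.4092-1.9167l_Z)a^2+(-12.614-7.819l_Z+3.674l_Z^2)a^3\nonumber\\
&\quad+(-79.00+63.19l_Z+27.111l_Z^2-7.041l_Z^3)a^4,\nonumber\\
r_S^V&=-0.4132\,a^3+(-4.984+2.376l_Z)a^4,\nonumber\\
r_S^A&=(-3.0833+l_Z)a^2+(-18.654+15.542l_Z-1.917l_Z^2)a^3\nonumber\\
&\quad+(23.47+89.47l_Z-45.557l_Z^2+3.674l_Z^3)a^4.
\label{rs}
\end{align}

At each order in $a$, the coefficient of $s$ in a neutral correlator is a real
polynomial $f$ in $\ln(-s/m^2)=l_Z-i\pi$. Let $D=\partial/\partial l_Z$. The
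imaginary part of this coefficient is $-\sin(\pi D)f(l_Z)=\pi r/3$, and its real
part is $\cos(\pi D)f(l_Z)$. Eliminating $f$ and inserting the couplings as in
Eq.~(\ref{dz}), we get
\begin{equation}
D\delta_Z=-\frac13\,\pi D\cot(\pi D)
\left[\left(1-\frac83s_w^2\right)r_V+r_A\right].
\label{cot}
\end{equation}
On the polynomials (\ref{rs}), $\pi D\cot(\pi D)$ acts as $1-\pi^2D^2/3$.
Integration reproduces the logarithms of Ref.~\cite{cks} through three loops. For
the coefficients $\delta_{Z,k}$ of $a^k$ at four and five loops, it yields
\begin{align}
\delta_{Z,3}&=z_3+(26.68-33.07s_w^2)l_Z+(0.016-3.475s_w^2)l_Z^2
-(0.603-1.088s_w^2)l_Z^3,\label{log3}\\
\delta_{Z,4}&=z_4+(65.5-233.2s_w^2)l_Z-(70.61-90.91s_w^2)l_Z^2\nonumber\\
&\quad-(0.963-8.033s_w^2)l_Z^3+(0.867-1.565s_w^2)l_Z^4,\label{log4}
\end{align}
where the $z_k$ do not depend on $l_Z$.

The $l_Z^2$ and $l_Z^3$ terms of Eq.~(\ref{log3}) agree with Ref.~\cite{mm}, but
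the coefficient of $l_Z$ printed there is $30.95-38.57s_w^2$. The discrepancy is
also visible directly in the expression for ${\rm Im}\,\Delta\kappa$ in
Ref.~\cite{mm}. At leading power and $l_Z=0$, the ratio of its $a^3$ and $a^0$
terms is $-26.84/1.396\approx-19.2$. Unitarity requires the corresponding
coefficient of $r_V$, which is $-13.03$. We recover all three printed numbers,
$30.95$, $-38.57$, and $-19.2$, if we multiply $r_S^V$ by 16 and include it in
both $r_V$ and $r_A$. Two common normalizations of the colour factor
$d^{abc}d^{abc}$ differ by 16, which suggests a cause, although we cannot
confirm it.

We use Eq.~(\ref{log3}) in what follows. The constant
$z_3=-14.14+38.09s_w^2$ cannot be tested by Eq.~(\ref{cot}), and we take it from
Ref.~\cite{mm}.

\section{Numerical analysis}

We adopt the input of Ref.~\cite{mm}: $G_F=1.1663785\times10^{-5}$~GeV$^{-2}$,
$M_Z=91.1879$~GeV, and $M_W=80.3625$~GeV, so that $s_w^2=0.22334$. In the \MS\
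scheme, $m=162.5$~GeV and $\alpha_s(m)=0.1085$. In the OS scheme,
$M=172.6$~GeV and $\alpha_s(M)=0.1077$. We convert corrections to $\delta$ into
mass shifts with the linearized formula
\begin{equation}
\Delta M_W=\frac{M_W}{2}\,\frac{c_w^2}{c_w^2-s_w^2}\,3x_t\,\Delta\delta.
\label{shift}
\end{equation}
The factor multiplying $\Delta\delta$ is 466.7~MeV, or 526.5~MeV if $x_t$ is
written with $M$. Combining Refs.~\cite{cks,four,mm} with Eqs.~(\ref{log3}) and
(\ref{log4}), we have
\begin{align}
\delta_\rho&=1-0.19325\,a-3.96956\,a^2-1.6799\,a^3+\rho_4a^4,\nonumber\\
\delta_Z&=0.2010-0.4681l_Z-(0.2928+0.4681l_Z)a
+(-4.040+0.368l_Z+0.282l_Z^2)a^2\nonumber\\
&\quad+(-5.63+19.29l_Z-0.760l_Z^2-0.360l_Z^3)a^3\nonumber\\
&\quad+(z_4+13.4l_Z-50.3l_Z^2+0.83l_Z^3+0.52l_Z^4)a^4,\nonumber\\
\delta_{ZZ}&=-0.1943-0.1744\,a+(-0.018-0.059l_Z+0.003l_Z^2)a^2\nonumber\\
&\quad+(2.12+0.227l_Z-0.036l_Z^2+0.003l_Z^3)a^3+\Ord(a^4).
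\label{num}
\end{align}
We collect the unknown five-loop terms in
\begin{equation}
c_4=\rho_4+\frac{M_Z^2}{m^2}z_4+\Ord\!\left(\frac{M_Z^4}{m^4}\right).
\end{equation}
The terms beyond $\delta_Z$ shift $M_W$ by less than 0.005~MeV at both three and
four loops in the \MS\ scheme \cite{mm}, so we expect the last part of $c_4$ to
be unimportant.

To pass to the OS scheme, we put $a_M=\alpha_s^{(6)}(M)/\pi$. Equation
(\ref{pole}) and six-flavour running give
\begin{align}
a&=a_M+\tfrac{14}{3}a_M^3+30.050\,a_M^4,\nonumber\\
l_Z-L_Z=\ln\frac{M^2}{m^2}&=\tfrac83a_M+14.6953\,a_M^2+139.334\,a_M^3
+1659\,a_M^4.
\end{align}
We substitute these series in $\delta^{\rm OS}=(m^2/M^2)\delta$ and expand. For
the $\rho$ parameter,
\begin{equation}
\delta_\rho^{\rm OS}=1-2.8599\,a_M-14.594\,a_M^2-93.150\,a_M^3
+(\rho_4-1201)\,a_M^4,
\end{equation}
which agrees with Ref.~\cite{four} through four loops. At $L_Z=-1.2761$, the
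five-loop coefficient of $\delta^{\rm OS}$ is
\begin{equation}
c_4-1201-927\frac{M_Z^2}{M^2}-459\frac{M_Z^4}{M^4}=c_4-(1496\pm4).
\label{os5}
\end{equation}
The error is that of Eq.~(\ref{pole}), and the distinction between $m$ and $M$
within $c_4$ is of higher order. We have dropped the terms beyond $\delta_{ZZ}$,
which make up 0.4\% of the four-loop OS shift \cite{mm}.

\begin{table}[ht]
\caption{Shifts of $M_W$ (in MeV) from the terms of
$\Ord(\alpha\alpha_s^k)$, according to Eq.~(\ref{shift}).}
\label{tab:mw}
\medskip\centering
\begin{tabular}{|c|c|c|}\hline\hline
\rule{0mm}{5mm}$k$&OS&\MS\\\hline
1&$-57.35$&$-2.13$\\
2&$-11.32$&$-2.92$\\
3&$-2.64$&$-0.20$\\
4&$-1.09+7.3\times10^{-4}c_4$&$-0.02+6.6\times10^{-4}c_4$\\\hline\hline
\end{tabular}
\end{table}

The resulting shifts are shown in Table~\ref{tab:mw}. The first three rows
differ somewhat from those of Ref.~\cite{mm}, where the non-linear equation for
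$M_W$ is solved with $\Delta\bar r$ in place of $\Delta r$. Our value of the
single logarithm in Eq.~(\ref{log3}) raises $M_W$ by 0.02~MeV relative to the
printed one. The known part of the five-loop OS shift is about five times either
of the projected FCC-ee errors. Of this shift, $-0.87$~MeV comes from
$\Delta\rho$. In the \MS\ scheme, the four-loop shift is dominated by the
logarithms in $\delta_Z$, and their effect drops by almost an order of magnitude
at five loops.

It remains to estimate $c_4$. We apply naive non-abelianization \cite{nna},
$n_l\to n_l-33/2=-23/2$, to Table~\ref{tab:nl}. In Table~\ref{tab:nna}, the
outcome is compared with the known constants $c_2$ and $c_3$, defined like
$c_4$.

\begin{table}[ht]
\caption{Contributions to $c_k$ from naive non-abelianization, the sum of their
moduli, and the value of $c_k$ from Eq.~(\ref{num}) without $\delta_{ZZ}$.}
\label{tab:nna}
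\medskip\centering
\begin{tabular}{|c|r|r|r|r|r|}\hline\hline
\rule{0mm}{5mm}$k$&$\delta_\rho^{NS}$&$\delta_\rho^S$&$z_kM_Z^2/m^2$&sum of moduli&$c_k$\\\hline
2&$3.4$&$-4.2$&$-0.1$&$7.7$&$-5.2$\\
3&$20.6$&$13.8$&$-3.3$&$38$&$-3.5$\\
4&$-60.9$&$-250.1$&$-0.1$&$311$&unknown\\\hline\hline
\end{tabular}
\end{table}

The approximation does not predict $c_k$; at four loops, it even has the wrong
sign. We therefore do not use it to move the central value. However, the sum of
the moduli exceeds $|c_k|$ at both orders where it can be tested, by a factor of
ten at four loops. We accordingly take $|c_4|\lesssim310$. Four fifths of this
number come from the singlet term (\ref{sing}), which an estimate based on the
non-singlet chains would miss. The five-loop shifts are then
\begin{equation}
\Delta M_W^{\rm OS}=(-1.09\pm0.23)\ {\rm MeV},\qquad
\Delta M_W^{\overline{\rm MS}}=(-0.02\pm0.21)\ {\rm MeV}.
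\label{final}
\end{equation}
The two errors are fully correlated. Over this range of $c_4$, the difference of
the shifts is $(-1.07\pm0.02)$~MeV.

\section{Conclusions}

We have carried the QCD corrections to the top--bottom part of $\Delta r$ beyond
four loops. Equations (\ref{borel}) and (\ref{sing}) give the leading-$n_l$
terms of $\delta_\rho^{NS}$, $\delta_Z$, and $\delta_\rho^S$ to all orders.
Equation (\ref{log4}) gives the five-loop logarithms of $\delta_Z$ in full QCD,
and Eq.~(\ref{os5}) relates the two mass schemes at five loops. None of these
results relies on a model of higher orders. The errors in Eq.~(\ref{final}) do,
and they are estimates rather than bounds.

With the \MS\ mass as input, we estimate the error on $M_W$ from missing orders
of this series to be 0.2~MeV. The three-loop estimate of Ref.~\cite{kni}, which
referred to a given pole mass, was 4~MeV. With the pole mass as input, the
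four-loop OS prediction must be lowered by about 1.1~MeV at five loops.

The OS series should not be stopped there, because it inherits the slow
convergence of Eq.~(\ref{pole}). Ref.~\cite{bmns} estimates that the higher
terms of that relation add about 0.3~GeV to $M-m$, with an intrinsic ambiguity
of about 0.11~GeV. Equations (\ref{shift}) and (\ref{num}) give
$\partial M_W/\partial m\approx6.7\times10^{-3}$, so these numbers correspond to
about $-2$~MeV and $\pm0.7$~MeV in $M_W$. A given pole mass is therefore best
converted to $m$ first, after which the combined error is about 0.8~MeV.

These errors concern only terms of first order in the electroweak coupling.
Missing electroweak and mixed corrections are at present more important; the
recently computed $\Ord(\alpha^2\alpha_s)$ terms shift $M_W$ by about 3~MeV
\cite{dfgu}. Within QCD, Table~\ref{tab:nna} points to the singlet part of
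$\Delta\rho$ as the most useful five-loop quantity to compute next.

\appendix
\section{Appendix}

Here we derive Eq.~(\ref{main}). We use Euclidean momenta, with $s=-q^2$,
$S_i(p)=(-i\sla{p}+m_i)/(p^2+m_i^2)$, and $\int_p=\int d^dp/\pi^{d/2}$. The
top-quark mass is set to one. If $e$ is a unit vector orthogonal to $q$, the
one-loop correlator is
$P=\frac14\int_p{\rm Tr}[\sla{e}S_1(p+q)\sla{e}S_2(p)]$. The longitudinal part
of the gluon propagator drops out for colour-singlet currents. The two-loop term
is then
\begin{equation}
-\frac{aC_F}{4}\int_p\int_l\frac{U_{12}+U_{21}+V}{[(p-l)^2]^{1+u}},
\label{twoloop}
\end{equation}
with the self-energy and vertex traces
\begin{align}
U_{12}&=\tfrac14{\rm Tr}\left[\sla{e}S_1(p)\gamma_\alpha S_1(l)\gamma_\alpha
S_1(p)\sla{e}S_2(p+q)\right],\nonumber\\
V&=\tfrac14{\rm Tr}\left[\sla{e}S_1(p+q)\gamma_\alpha S_1(l+q)\sla{e}
S_2(l)\gamma_\alpha S_2(p)\right].
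\end{align}

We put $x=p^2$, $y=l^2$, $z=p\cdot l$, $\xi=1/(x+1)$, and $\eta=1/(y+1)$. The
contractions of the traceless tensors built from $p$ and $l$ are, at $d=4$,
\begin{equation}
Z_0=1,\qquad Z_1=z,\qquad Z_2=z^2-\tfrac14xy,\qquad Z_3=z^3-\tfrac12xyz.
\end{equation}
Let $I_n^{ij}$ and $J_n^{ij}$ be the integrals of $Z_n\xi^i\eta^j$ and
$Z_n\xi^iy^{-j}$ with the measure $\int_p\int_l[(p-l)^2]^{-1-u}$. For $n=0$,
these are the standard two-loop vacuum integrals \cite{smi}. In the Schwinger
representation, $Z_n$ produces the factor $n!\,(n+1)^2(\gamma/2\Delta)^n$, where
$\gamma$ is the parameter of the gluon line and $\Delta$ is the determinant of
the quadratic form. This amounts to raising $d$ by $2n$ and the gluon index by
$n$. Hence
\begin{align}
I_n^{ij}&=\frac{n+1}{2^n}\,
\frac{\Gamma(1-u)\Gamma(1+n+u)\Gamma(i-1+u)\Gamma(j-1+u)\Gamma(i+j-3-n+u)}
{\Gamma(i)\Gamma(j)\Gamma(1+u)\Gamma(i+j-2+2u)},\nonumber\\
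J_n^{ij}&=\frac{n+1}{2^n}\,
\frac{\Gamma(1-u)\Gamma(2+n-j)\Gamma(j-1+u)\Gamma(i+j-3-n+u)}
{\Gamma(i)\Gamma(j)\Gamma(1+u)}.
\label{master}
\end{align}
Terms that contain no mass, or that are polynomial in $p$ or in $l$, integrate
to zero. Only $J_n^{ij}$ with $j\le n+1$ occur below, also for $d\ne4$. For
generic $u$, no integral therefore has a pole at $d=4$, and we may do the
algebra in four dimensions.

We expand to second order in $q$ and average over the orientation of the pair
$(e,q)$, using $\langle e_\mu e_\nu\rangle=\delta_{\mu\nu}/4$,
$\langle q_\mu q_\nu\rangle=q^2\delta_{\mu\nu}/4$, and
\begin{equation}
\langle e_\mu e_\nu q_\alpha q_\beta\rangle=\frac{q^2}{72}
\left(5\delta_{\mu\nu}\delta_{\alpha\beta}-\delta_{\mu\alpha}\delta_{\nu\beta}
-\delta_{\mu\beta}\delta_{\nu\alpha}\right).
\end{equation}
In $U_{12}$, we may replace $\sla{l}$ by $\sla{p}\,z/x$. The corrected quark
line becomes $-i\sla{p}F_1+m_1F_2$, where
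\begin{equation}
F_1=\frac{2(x-m_1^2)z/x+8m_1^2}{(x+m_1^2)^2(y+m_1^2)},\qquad
F_2=\frac{4(m_1^2-x+z)}{(x+m_1^2)^2(y+m_1^2)}.
\end{equation}
With $X=x+m_2^2$, the average is
\begin{equation}
\langle U_{12}\rangle=\frac{xF_1+2m_1m_2F_2}{2X}
+q^2\left[\left(\frac{2x^2}{3X^3}-\frac{x}{X^2}\right)F_1
-\frac{m_1m_2^3}{X^3}F_2\right].
\label{se}
\end{equation}

Writing $e_p=e\cdot p$, $q_p=q\cdot p$, and similarly for $l$, we find for the
numerator of $V$
\begin{equation}
-2w-4(m_1^2+m_2^2)e_pe_l-2m_1^2m_2^2
+m_1m_2\left[4(e_p-e_l)^2-2(x+y+q_p+q_l)\right],
\label{numer}
\end{equation}
where
\begin{align}
w&=2e_pe_l(2z+q_p+q_l+q^2)-2e_l^2(x+q_p)-2e_p^2(y+q_l)\nonumber\\
&\quad+xy+xq_l+yq_p+2q_pq_l-zq^2.
\end{align}
For $m_1=1$, the two $q$-dependent denominators expand as
\begin{equation}
\xi\eta\left[1-2(q_p\xi+q_l\eta)+4(q_p^2\xi^2+q_l^2\eta^2+q_pq_l\xi\eta)
-q^2(\xi+\eta)\right].
\end{equation}
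Up to terms antisymmetric under $p\leftrightarrow l$, which integrate to zero,
this gives
\begin{align}
\langle V\rangle&=\frac{\xi\eta}{(x+m_2^2)(y+m_2^2)}
\Big\{-2z^2-(1+m_2^2)z-2m_2^2-m_2(x+y+2z)\nonumber\\
&\qquad+q^2\left[-2v_1-4(1+m_2^2)v_2-2m_2^2v_3+m_2v_4\right]\Big\}.
\label{vx}
\end{align}
The $v_i$ belong, in order, to the four terms of Eq.~(\ref{numer}):
\begin{align}
v_1&=-\tfrac19(8Z_2+3xy)(\xi+2\xi^2)+\tfrac19(8Z_3+5xyz)\xi\eta-z(1-\xi),
\nonumber\\
v_2&=-\tfrac16z(\xi+2\xi^2)+\tfrac29Z_2\xi\eta,\nonumber\\
v_3&=-2\xi^2+z\xi\eta,\nonumber\\
v_4&=\tfrac43(1+\xi-2\xi^2)+2y\xi^2+\tfrac23z(\xi+4\xi^2+4\xi\eta)
-\tfrac89Z_2(\xi^2+2\xi\eta).
\end{align}

We write the integral in Eq.~(\ref{twoloop}) as
$E_0\pm O_0+q^2(E_1\pm O_1)$ for $m_2=\pm1$, and as $W_0+q^2W_1$ for $m_2=0$.
Equations (\ref{se}) and (\ref{vx}) are reduced with $x\xi=1-\xi$,
$\xi^i/x=1/x-\xi-\dots-\xi^i$, and the same identities for $y$. At order $q^0$,
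the reduction and Eq.~(\ref{master}) give
\begin{align}
E_0&=-\tfrac12I_0^{11}+9I_0^{21}-8I_0^{31}-\tfrac52I_0^{22}
+2I_1^{21}-4I_1^{31}-2I_1^{22}-2I_2^{22}=\frac{6(1-u)K}{u^2},\nonumber\\
O_0&=-10I_0^{21}+16I_0^{31}+2I_0^{22}+8I_1^{31}-2I_1^{22}
=-\frac{6(1-u)K}{u^2},\nonumber\\
W_0&=-\tfrac12I_0^{11}+4I_0^{21}+2I_1^{21}-2I_2^{11}+4J_2^{11}
=\frac{6\left[(u^3-6u^2+7u-4)K+H\right]}{u^2(u-1)(u-2)(u-3)}.
\end{align}
We see that $E_0+O_0=0$ for all $u$, as conservation of the vector current
demands. At order $q^2$,
\begin{align}
E_1&=\tfrac23\left(I_0^{21}-7I_0^{31}-10I_0^{41}+16I_0^{51}-I_0^{22}-I_0^{32}
+8I_0^{42}\right)\nonumber\\
&\quad+\tfrac29\left(-6I_1^{31}+24I_1^{51}+4I_1^{22}+7I_1^{32}+12I_1^{42}
-14I_1^{33}\right)\nonumber\\
&\quad+\tfrac{16}{9}\left(I_2^{32}+2I_2^{42}-I_2^{33}-I_3^{33}\right)
=-\frac{(1-u)(18+35u+5u^2)K}{18u(1+2u)},\nonumber\\
O_1&=10I_0^{41}-16I_0^{51}+\tfrac43\left(I_0^{22}+I_0^{32}\right)
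-\tfrac{14}{3}I_0^{42}-8I_1^{51}+\tfrac23I_1^{32}\nonumber\\
&\quad+\tfrac83\left(I_1^{42}+I_1^{33}\right)
-\tfrac89\left(I_2^{42}+2I_2^{33}\right)
=\frac{(1-u)(17+5u)K}{18(1+2u)},\nonumber\\
W_1&=\tfrac23\left(4I_0^{11}+5I_0^{21}+2I_0^{31}\right)+4I_1^{11}
+\tfrac43\left(I_1^{21}+I_1^{31}\right)-\tfrac{10}{9}I_1^{22}\nonumber\\
&\quad+\tfrac89\left(5I_2^{11}+4I_2^{21}+4I_2^{31}-I_2^{22}\right)
-\tfrac{16}{9}\left(I_3^{11}+2I_3^{21}+I_3^{22}\right)\nonumber\\
&\quad-\tfrac83J_0^{11}-4J_1^{11}+\tfrac23J_1^{12}+2J_1^{21}
-\tfrac{16}{9}\left(5J_2^{11}+2J_2^{21}+2J_2^{31}\right)
+\tfrac{32}{9}\left(J_3^{11}+J_3^{21}\right)\nonumber\\
&=\frac{4f_KK+2f_HH}{3u^2(u-1)(u-2)(u-3)(u-4)}.
\end{align}
In the last line, the $I$ integrals supply the term with $K$, and the $J$
integrals supply the term with $H$. Finally, the sign in Eq.~(\ref{twoloop}) and
$s=-q^2$ imply
\begin{equation}
B_\rho=4W_0-E_0+O_0,\qquad B_{V,A}=E_1\pm O_1,\qquad B_W=W_1,
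\end{equation}
which is Eq.~(\ref{main}).

\end{document}
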